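\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bzero}{{\bm{0}}}
\newcommand{\bone}{{\bm{1}}}
\newcommand{\bsigma}{{\bm{\sigma}}}
\newcommand{\bgamma}{{\bm{\gamma}}}
\newcommand{\blambda}{{\bm{\lambda}}}
\newcommand{\bEta}{{\bm{\eta}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\ba}{{\bm{a}}}
\newcommand{\bb}{{\bm{b}}}
\newcommand{\bh}{{\bm{h}}}
\newcommand{\bmm}{{\bm{m}}}
\newcommand{\br}{{\bm{r}}}
\newcommand{\bx}{{\bm{x}}}
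\newcommand{\by}{{\bm{y}}}
\newcommand{\bz}{{\bm{z}}}
\newcommand{\bR}{{\bm{R}}}
\newcommand{\bS}{{\bm{S}}}
\newcommand{\bU}{{\bm{U}}}
\newcommand{\bX}{{\bm{X}}}
\newcommand{\bY}{{\bm{Y}}}
\newcommand{\bZ}{{\bm{Z}}}

\title{Pathwise representations of multivariate\\ generalized Pareto distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate generalized Pareto models are usually specified through a generator. The representation theorem of Rootz\'en, Segers and Wadsworth [Extremes 21 (2018) 115--145] passes from the generator to the model by a formal conditioning which involves an improper uniform variable, and it assumes positive scale parameters. This paper gives a pathwise version which covers every generalized Pareto distribution. Independent copies of the generator are scaled by a simple recursion, and the first one to exceed the threshold has exactly the required distribution. The recursion uses one number about the generator, a sum of marginal means. We find the tail of the waiting time and prove that, after geometric averaging, it is asymptotically the smallest possible, constant included, at every nondegenerate generator. The averaging cannot be omitted. We also characterize all families of generators for which the conditioning can be realized by a single rule. As a consequence, generalized Pareto and max-stable vectors can be simulated exactly from unbounded generators, with no change of measure.

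\medskip\noindent
\textbf{Keywords} Extreme values, multivariate generalized Pareto distribution, ladder heights, exact simulation

\noindent
\textbf{Mathematics Subject Classification} 60G70, 60G40, 65C10
\end{abstract}

\section{Introduction}

In multivariate peaks over thresholds modelling, an episode counts as extreme when one or more of its components is above a high level. The limit laws for such episodes are the multivariate generalized Pareto (GP) distributions (Rootz\'en and Tajvidi, 2006). They form an infinite-dimensional family, so their use depends on representations which build them from more familiar random vectors.

Rootz\'en, Segers and Wadsworth (2018a), below RSW, describe an episode as $\bR/T^\bgamma-\bsigma/\bgamma$. Here the \emph{generator} $\bR$ gives its shape, and $T$ is ``uniform on $(0,\infty)$''. Formal conditioning on an exceedance gives their $(R)$ representation and, on another scale, their $(U)$ representation. The representation theorem in their Section~4 states that, for $\bsigma>\bzero$, each of these yields the class of all GP distributions, as does the spectral representation $(S)$ of Ferreira and de Haan (2014). Only $(S)$ and its variant $(T)$ produce a random vector. The passage to them from a given $\bR$ is a change of measure, made explicit in Rootz\'en, Segers and Wadsworth (2018b), whose density is in general unbounded and has an unknown normalizing constant.

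The aim here is to strengthen the representation theorem from an equality of classes of distributions to a construction on a sequence of copies of $\bR$, and to show that the construction cannot be improved. There are three steps:
\begin{enumerate}[(i)]
\item to define proper random variables $T_n$ such that the first exceedance in the sequence $\bR_n/T_n^\bgamma-\bsigma/\bgamma$ has exactly the $(R)$ distribution, for every generator and without the assumption $\bsigma>\bzero$ (Theorem~\ref{thm:main});
\item to find the tail of the waiting time, and to prove a matching lower bound for all competing constructions (Theorems~\ref{thm:tail} and~\ref{thm:opt}); and
\item to determine how much has to be known about the generator (Theorem~\ref{thm:families}).
\end{enumerate}

Earlier exact constructions need more than copies of the generator. Schlather (2002) assumes that it is bounded. Dieker and Mikosch (2015) and Liu et al.\ (2019) exploit Gaussian structure. The general methods of Dombry et al.\ (2016), and their counterparts for threshold exceedances (de Fondeville and Davison, 2018; Engelke and Hitz, 2020; Mourahib et al., 2023), take samples from tilted versions of the generator as input; see Oesting and Strokorb (2022) for a survey. Of the three methods which RSW give for the $(R)$ and $(U)$ representations, one needs a dominating density and two are approximate. Recent work on selecting from a sample with unbounded weights also concerns approximation (Shin et al., 2026).

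Several of our tools come from elsewhere. Lemma~\ref{lem:ladder} is a form of the ladder height identity of risk theory (Dufresne and Gerber, 1988; Miyazawa and Schmidt, 1993; Asmussen and Schmidt, 1995). Related stopping rules, with the same critical moment $1/2$, occur in the extra head problem, where the law of the data is known (Holroyd and Peres, 2005). Passing from tilting by a sum to tilting by a maximum through rejection is standard in the simulation papers above. The lower bound combines a contamination argument, of the kind used by Asmussen et al.\ (1992) and Jacob and Thiery (2015), with the running maximum method of optimal stopping (Darling et al., 1972). Theorem~\ref{thm:families} is modelled on the Bernoulli factory theorem of Keane and O'Brien (1994).

Section~\ref{sec:background} introduces GP distributions and their generators, and Section~\ref{sec:ladder} gives the first passage identity. The representation is derived in Section~\ref{sec:rep}, and its optimality in Section~\ref{sec:wait}. Section~\ref{sec:sim} treats simulation, with and without known means, and Section~\ref{sec:conclusion} concludes. Two proofs are placed in the Appendix.

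\section{Multivariate generalized Pareto distributions}
\label{sec:background}

Vectors in $d$ dimensions are set in bold, and operations and inequalities act on each component. The exceptions are $\ba\cdot\bz=\sum_j a_jz_j$, $|\bz|=\sum_j|z_j|$ and $\max\bz=\max_jz_j$. For $\gamma=0$, read $(x^\gamma-1)/\gamma$ as $\log x$ and $(1+\gamma x)^{1/\gamma}$ as $e^x$. We write $\ind$ for an indicator and $\delta_\bz$ for a point mass.

\subsection{Background: generalized extreme value distributions}

Let $G$ be a distribution function with margins
\[
G_j(x)=\exp\{-(1+\gamma_j(x-\mu_j)/\alpha_j)^{-1/\gamma_j}\},\qquad \alpha_j>0,
\]
whose lower endpoints form the vector $\bEta$. Then $G$ is a generalized extreme value (GEV) distribution if and only if there is a random vector $\bm V\ge\bzero$ with $\E\bm V=\bone$ such that
\begin{equation}\label{eq:spectral}
-\log G(\bx)=\E\max_j\{-V_j\log G_j(x_j)\},\qquad \bx>\bEta;
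\end{equation}
see de Haan (1984) and Rootz\'en et al.\ (2018b, Section~2). Its intensity measure $\nu$ on $[\bEta,\bm\infty)\setminus\{\bEta\}$ is determined by $\nu\{\by:\by\nleq\bx\}=-\log G(\bx)$. If $0<G(\bzero)<1$, the associated GP distribution is the normalized restriction of $\nu$ to $\{\by:\by\nleq\bzero\}$. In terms of $\bsigma=\bm\alpha-\bgamma\bm\mu$, the requirement $0<G(\bzero)<1$ reads
\begin{equation}\label{eq:range}
\sigma_j>0\text{ whenever }\gamma_j\ge0,\qquad\text{and}\qquad \sigma_j>0\text{ for at least one }j.
\end{equation}
A component with $\sigma_j\le0$ never exceeds its threshold. From now on $\bsigma$ and $\bgamma$ are fixed and satisfy \eqref{eq:range}.

\subsection{Generators}

For $t>0$ put $\bxi(\br,t)=\br/t^\bgamma-\bsigma/\bgamma$, where the $j$-th component means $r_j-\sigma_j\log t$ if $\gamma_j=0$. A random vector $\bR$, or its law $F$, is a \emph{generator} if it satisfies the following condition, taken from RSW.

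\begin{condition}\label{cond:R}
The component $R_j$ lies in $[0,\infty)$, $[-\infty,\infty)$ or $[-\infty,0)$ according as $\gamma_j$ is positive, zero or negative. Further, $0<\E|R_j|^{1/\gamma_j}<\infty$ if $\gamma_j\ne0$, and $0<\E e^{R_j/\sigma_j}<\infty$ if $\gamma_j=0$.
\end{condition}

If $\sigma_j>0$, let $z_j(\br)=(\gamma_jr_j/\sigma_j)^{1/\gamma_j}$, to be read as $e^{r_j/\sigma_j}$ for $\gamma_j=0$. If $\sigma_j\le0$, let $z_j(\br)=0$. With $M(\br)=\max\bz(\br)$ we have
\begin{equation}\label{eq:exceed}
\bxi(\br,t)\nleq\bzero\quad\Longleftrightarrow\quad t<M(\br).
\end{equation}
Write $\bZ=\bz(\bR)$, $\bmm=\E\bZ$ and $\ell=\ell(F)=\E M(\bR)\in(0,\infty)$. The formal conditional law of $(\bR,T)$ given an exceedance is
\begin{equation}\label{eq:formal}
\ell^{-1}\,\ind\{0<t<M(\br)\}\,F(\diff\br)\,\diff t.
\end{equation}
Its first margin is $F^*(\diff\br)=\ell^{-1}M(\br)F(\diff\br)$. Let $H_F$ be its image under $\bxi$. For $\bsigma>\bzero$ this is the $(R)$ representation, and the next lemma is then due to RSW.

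\begin{lemma}\label{lem:class}
The laws $H_F$ are precisely the GP distributions with parameters $\bsigma$ and $\bgamma$.
\end{lemma}

\begin{proof}
Put $R_j=\alpha_jV_j^{\gamma_j}/\gamma_j$ if $\gamma_j\ne0$, and $R_j=\mu_j+\alpha_j\log V_j$ if $\gamma_j=0$. This is a generator. Every generator has this form, since $\E V_j=1$ and $\alpha_j-\gamma_j\mu_j=\sigma_j$ can be solved for $\alpha_j$ and $\mu_j$. Now $\xi_j(\bR,t)=\mu_j+\alpha_j\{(V_j/t)^{\gamma_j}-1\}/\gamma_j$, which exceeds $x_j>\eta_j$ if and only if $t<-V_j\log G_j(x_j)$. By \eqref{eq:spectral}, the image of $F(\diff\br)\,\diff t$ under $\bxi$ equals $\nu$ off the point $\bEta$. It remains to use \eqref{eq:exceed}.
\end{proof}

If $\bsigma>\bzero$, the map $\br\mapsto\bz(\br)$ is a bijection onto $[0,\infty)^d$, and $\bxi(\bR,t)=\bsigma\{(\bZ/t)^\bgamma-1\}/\bgamma$. Generators then correspond to laws of $\bZ$ with $0<m_j<\infty$ for all $j$, and $\bU=\log\bZ$ is the vector in the $(U)$ representation.

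\section{First passage of a random walk}
\label{sec:ladder}

The improper variable $T$ will be replaced by a random walk whose mean occupation measure is a multiple of Lebesgue measure. Let $c>0$, and let $(Y_n,W_n)$, $n\ge1$, be independent copies of $(Y,W)$, where $W\ge0$ and $Y$ takes values in any measurable space. Let $T_1$ be uniform on $(0,c)$ and independent of these, and set
\begin{equation}\label{eq:walk}
D_n=\sum_{i=1}^n(W_i-c),\qquad T_n=T_1-D_{n-1},\qquad K=\inf\{n\ge1:W_n>T_n\}.
\end{equation}
Thus $K$ is the first $n\ge1$ with $D_n>T_1-c$. We need the following identity both for zero and for negative drift, and include a short proof.

\begin{lemma}\label{lem:ladder}
If $\E W\le c$ then, for measurable $g\ge0$,
\[
\E[g(Y_K,T_K);K<\infty]=\frac1c\,\E\int_0^Wg(Y,t)\,\diff t.
\]
In particular, $\Pr[K<\infty]=\E W/c$.
\end{lemma}

\begin{proof}
By scaling, take $c=1$. If $W=1$ a.s., then $K=1$ and the claim is clear, so exclude this case. On $\{K\ge n\}$ we have $T_n>0$, and $K\ge n+1$ if and only if $T_{n+1}\ge1$. Hence the measures $\Pr[K\ge n,T_n\in\diff t]$ have densities $f_n$ on $[0,\infty)$ given by
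\[
f_1(t)=\ind\{t<1\},\qquad f_{n+1}(t)=\ind\{t\ge1\}\,\E f_n(t+W-1).
\]
Let $\rho_t=\inf\{n\ge0:t+D_n<1\}$. Conditioning on $W_1$ and using induction gives $f_{n+1}(t)=\Pr[\rho_t=n]$. A random walk whose steps have mean at most zero, and are not a.s.\ zero, is a.s.\ unbounded below (Feller, 1971, Section~XII.2). Thus $\sum_nf_n(t)=1$ for all $t\ge0$. Since $(Y_n,W_n)$ is independent of $(T_n,\ind\{K\ge n\})$, the left-hand side in the lemma equals $\sum_n\E\int_0^Wg(Y,t)f_n(t)\,\diff t$, and the result follows.
\end{proof}

\section{Pathwise representations of multivariate GP distributions}
\label{sec:rep}

Let $\bR_1,\bR_2,\ldots$ be independent copies of a generator $\bR\sim F$. Choose weights $\ba\ge\bone$, the default being $\ba=\bone$, and put
\[
W_n=\ba\cdot\bz(\bR_n),\qquad c=\E W_n=\ba\cdot\bmm .
\]
Let $\zeta_1,\zeta_2,\ldots$ be independent and uniform on $(0,1)$, and independent of the $\bR_n$. Define
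\begin{equation}\label{eq:rec}
T_1=c\zeta_1,\qquad
T_{n+1}=\begin{cases}T_n+c-W_n&\text{if }W_n\le T_n,\\ c\zeta_{n+1}&\text{if }W_n>T_n,\end{cases}
\end{equation}
and
\[
\bX_n=\bR_n/T_n^\bgamma-\bsigma/\bgamma,\qquad N=\inf\{n\ge1:\bX_n\nleq\bzero\}.
\]

\begin{theorem}\label{thm:main}
Let $(\bsigma,\bgamma)$ satisfy \eqref{eq:range} and let $F$ be any generator.
\begin{enumerate}[(i)]
\item The index $N$ is a.s.\ finite and $(\bR_N,T_N)$ has the law \eqref{eq:formal}. Hence $\bX_N\sim H_F$, and the laws obtained in this way are precisely the GP distributions.
\item The vector $\bR_N$ has law $F^*$, and $E=\log\{M(\bR_N)/T_N\}$ is standard exponential and independent of $\bR_N$.
\item If $\sigma_j>0$, then $\Pr[X_{N,j}>x]=(m_j/\ell)(1+\gamma_jx/\sigma_j)^{-1/\gamma_j}$ for $x\ge0$ with $\sigma_j+\gamma_jx>0$.
\item If $\bsigma>\bzero$, put $\bU_n=\log\bz(\bR_n)$ and $\bS=\bU_N-\max\bU_N$. Then, almost surely,
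\[
\bX_N=\frac{\bR_N}{T_N^\bgamma}-\frac\bsigma\bgamma
=\bsigma\,\frac{e^{\bgamma(\bU_N-\log T_N)}-1}{\bgamma}
=\bsigma\,\frac{e^{\bgamma(\bS+E)}-1}{\bgamma}.
\]
\end{enumerate}
\end{theorem}

In words, the $(R)$, $(U)$ and $(S)$ representations are three formulas for one random vector, and $\bU_N$ is a generator for its $(T)$ representation. A vector $\bU$ with $\max\bU=0$ has $F^*=F$, so every spectral vector $\bS$ occurs. The theorem therefore contains the representation theorem of RSW. The construction depends on $F$ only through $c$, which involves only the one-dimensional margins. In particular $\ell$ is not used.

\begin{proof}
(i) Cut the sequence after each index $n$ with $W_n>T_n$, and call the pieces \emph{rounds}. The first round follows \eqref{eq:walk}. By Lemma~\ref{lem:ladder} with $Y_n=\bR_n$, it is a.s.\ finite and its last pair $(\bR_K,T_K)$ has law
\begin{equation}\label{eq:round}
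c^{-1}\,\ind\{0<t<\ba\cdot\bz(\br)\}\,F(\diff\br)\,\diff t .
\end{equation}
The cuts are stopping times and each round starts with a new uniform variable, so the rounds are independent and identically distributed.

Before the end of a round, $T_n\ge W_n\ge M(\bR_n)$, and by \eqref{eq:exceed} there is no exceedance. Call a round successful if its last pair satisfies $t<M(\br)$. Since $M(\br)\le\ba\cdot\bz(\br)$, this has probability $\ell/c>0$, and \eqref{eq:round} conditioned on success is \eqref{eq:formal}. The index $N$ is the end of the first successful round. Together with Lemma~\ref{lem:class} this proves (i).

(ii) Under \eqref{eq:formal}, the ratio $t/M(\br)$ is uniform on $(0,1)$ and independent of $\br$.

(iii) We have $\xi_j(\br,t)>x$ if and only if $t<z_j(\br)(1+\gamma_jx/\sigma_j)^{-1/\gamma_j}$. This bound is at most $M(\br)$, and integration with respect to \eqref{eq:formal} gives the formula.

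(iv) This follows from the last paragraph of Section~\ref{sec:background}, since $\log M(\bR_N)=\max\bU_N$.
\end{proof}

\begin{example}
Let $\bsigma=\bone$ and $\bgamma=\bzero$, and let $\bU$ have standard normal margins and an arbitrary copula, which may be singular or available only through a simulator. Use \eqref{eq:rec} with $W_n=\sum_je^{U_{n,j}}$ and $c=d\sqrt e$. Whatever the copula, the first vector $\bU_n-\log T_n$ with a positive component has the GP distribution generated by $\bU$.
\end{example}

\section{Waiting times and lower bounds}
\label{sec:wait}

\subsection{Waiting times}

Let $W=\ba\cdot\bZ$, let $D_n$ be as in \eqref{eq:walk}, and let $K$ be the length of the first round. If $W$ is constant, then $K=1$ and $N$ is geometric with mean $c/\ell$. In all other cases the following holds.

\begin{theorem}\label{thm:tail}
Suppose that $W$ is not a.s.\ constant. Then $e_n:=\Pr[K>n]=\E|D_n|/(2nc)$ for $n\ge1$, and
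\[
\Pr[N>n]\sim\frac{\E|D_n|}{2n\ell},\qquad n\to\infty.
\]
In particular $\liminf_n\sqrt n\Pr[N>n]>0$. If $W$ has finite standard deviation $\operatorname{sd}(W)$, then $\Pr[N>n]\sim\operatorname{sd}(W)/(\ell\sqrt{2\pi n})$.
\end{theorem}

\begin{proof}
Put $\bar D_n=\max_{1\le k\le n}D_k\ge-c$ and $\bar D_0=0$. Since $\{K>n\}=\{\bar D_n\le T_1-c\}$, we have $ce_n=\E\bar D_n^-=\E\bar D_n^+-\E\bar D_n$. Now $\bar D_n-D_1$ is distributed as $\bar D_{n-1}^+$, so $\E\bar D_n=\E\bar D_{n-1}^+$. The formula $\E\bar D_n^+=\sum_{k\le n}\E D_k^+/k$ of Kac (1954) gives $ce_n=\E D_n^+/n=\E|D_n|/(2n)$.

Let $K_i$ be the length of round $i$, let $J$ be the number of the first successful round, and put $p=\ell/c$. Then $N=K_1+\cdots+K_J$. Summing over the first round which is longer than $n$ gives
\[
\Pr[N>n]\ge\Pr\Bigl[\max_{i\le J}K_i>n\Bigr]
=\frac{e_n}{1-\Pr[K\le n,\ J>1]}\sim\frac{e_n}{p}.
\]
By Jensen's inequality $ne_n$ is nondecreasing. Hence $e_n\ge e_1/n>0$, and $\Pr[K>x]\le ne_n/\lfloor x\rfloor$ for $1\le x\le n$. Fix $\eps\in(0,1)$ and let $k=\lceil e_n^{-1/5}\rceil=O(n^{1/5})$. If $N>n$, $J\le k$ and $\max_{i\le J}K_i\le(1-\eps)n$, then two of $K_1,\ldots,K_k$ exceed $\eps n/k$. Since $e_n\to0$,
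\begin{align*}
\Pr[N>n]&\le p^{-1}\Pr[K>(1-\eps)n]+(1-p)^k+k^2\Pr[K>\eps n/k]^2\\
&\le\frac{1+o(1)}{p(1-\eps)}\,e_n+o(e_n)+O(k^4e_n^2).
\end{align*}
The last term is $o(e_n)$, and so $\Pr[N>n]\sim e_n/p$.

The finite variance statement follows from the central limit theorem and uniform integrability. In general, replacing each $W_i$ by its conditional mean given $\ind\{W_i>c\}$ does not increase $\E|D_n|$. The new variables are bounded and not constant, so $\liminf\E|D_n|/\sqrt n>0$.
\end{proof}

\subsection{Lower bounds}

The waiting time thus has infinite mean. We now show that every other construction pays the same price. A \emph{sampler} reads independent draws from $F$ and has an independent source of uniform variables. It stops at a stopping time $N'\in\{1,2,\ldots,\infty\}$, and if $N'<\infty$ it returns a measurable function $\bX'$ of what it has seen. Its rules do not depend on $F$. It is \emph{exact} for $F$ if $\Pr_F[N'<\infty]=1$ and $\bX'\sim H_F$. The output need not be a rescaled version of one of the draws.

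In this subsection $\bsigma>\bzero$ and $d\ge2$, and generators are regarded as laws of $\bZ$. Write $N^\ba$ for the index in Theorem~\ref{thm:main} with weights $\ba$. For $0<s<1$, let $L_s$ be independent of everything else, with $\Pr[L_s\ge n]=s^{n-1}$ for $n\ge1$. Then
\begin{equation}\label{eq:abel}
\Pr[N'>L_s]=(1-s)\sum_{n\ge1}s^{n-1}\Pr[N'>n]=1-\E s^{N'-1}.
\end{equation}

\begin{theorem}\label{thm:opt}
Let $F$ be a generator with mean vector $\bmm$.
\begin{enumerate}[(i)]
\item Suppose that $|\bZ|$ is not a.s.\ constant under $F$. If a sampler is exact for all generators with $\E|\bZ|=|\bmm|$, then
\begin{equation}\label{eq:opt}
\liminf_{s\uparrow1}\frac{\Pr_F[N'>L_s]}{\Pr_F[N^\bone>L_s]}\ge1.
\end{equation}
In particular, $\limsup_n\Pr_F[N'>n]/\Pr_F[N^\bone>n]\ge1$ and $\E_F\sqrt{N'}=\infty$.
\item Suppose that no $\blambda\cdot\bZ$ with $\blambda\ge\bzero$, $\blambda\ne\bzero$, is a.s.\ constant under $F$. If a sampler is exact for all generators with mean vector $\bmm$, then \eqref{eq:opt} holds with denominator $\inf_{\ba\ge\bone}\Pr_F[N^\ba>L_s]$.
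\item No sampler is exact for all generators.
\item The upper limit in (i) cannot be replaced by a lower limit. For $d=2$ there are $F$ and a sampler as in (i) with $\liminf_n\Pr_F[N'>n]/\Pr_F[N^\bone>n]=0$.
\end{enumerate}
\end{theorem}

In words, (i) says that the recursion with $\ba=\bone$ is asymptotically optimal at every nondegenerate generator simultaneously, even against competitors tuned to that generator. No further moment or tail condition is needed. By (ii), knowing each marginal mean gains nothing beyond a choice of weights.

The proof uses two lemmas. The first shows that an exact sampler must sometimes run forever on data whose mean is too small, since the missing mass could sit in draws not yet seen.

\begin{lemma}\label{lem:hidden}
Let a sampler be exact for all generators with mean vector $\bmm$, and let $Q$ be a generator with mean vector $\bmm-\bh$, where $\bh\ge\bzero$. Then $\Pr_Q[N'=\infty]\ge|\bh|/\{\ell(Q)+|\bh|\}$.
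\end{lemma}

\begin{proof}
If $Q'\ge(1-\eps)Q$ as measures, then
\begin{equation}\label{eq:contam}
\Pr_{Q'}[N'\le n,\bX'\in A]\ge(1-\eps)^n\Pr_Q[N'\le n,\bX'\in A].
\end{equation}
Suppose first that $\bh>\bzero$. For $\bb\ge\bzero$ with $|\bb|=1$, let $C_\bb=\{\bsigma((u\bb)^\bgamma-1)/\bgamma:u>0\}$. These curves are disjoint, so $\Pr_Q[N'<\infty,\bX'\in C_\bb]=0$ for all but countably many $\bb$. As $d\ge2$, we can choose such points $\bb_1,\ldots,\bb_d$ arbitrarily close to the $d$ unit vectors. They then form a basis, and $\bh=\sum_jq_j\bb_j$ with $q_j>0$ and $\sum_jq_j=|\bh|$.

For small $\eps>0$, write $\bh+\eps(\bmm-\bh)=\sum_jq_j(\eps)\bb_j$, so that $0<q_j(\eps)\to q_j$ as $\eps\to0$. The generator
\[
Q_\eps=(1-\eps)Q+\frac\eps d\sum_{j=1}^d\delta_{(d/\eps)q_j(\eps)\bb_j}
\]
has mean vector $\bmm$. Let $A$ be the complement of $\bigcup_jC_{\bb_j}$. The added atoms contribute nothing to $H_{Q_\eps}(A)$, so exactness and \eqref{eq:contam} give
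\[
(1-\eps)^n\Pr_Q[N'\le n]\le H_{Q_\eps}(A)
\le\frac{(1-\eps)\ell(Q)}{(1-\eps)\ell(Q)+\sum_jq_j(\eps)\max\bb_j}.
\]
Let $\eps\to0$, then $n\to\infty$, and then let the $\bb_j$ tend to the unit vectors. This proves the claim for $\bh>\bzero$. For general $\bh$, apply this case to $(1-\eps)Q+\eps\delta_\bzero$, use \eqref{eq:contam}, and again let $\eps\to0$ and then $n\to\infty$.
\end{proof}

The second lemma turns this into a bound under $F$. Put $\kappa(\blambda)=\log\E_Fe^{-\blambda\cdot(\bZ-\bmm)}$ for $\blambda\ge\bzero$.

\begin{lemma}\label{lem:compare}
Let $\ba\ge\bone$ and $\theta>0$, and suppose that $\ba\cdot\bZ$ is not a.s.\ constant. Set
\begin{equation}\label{eq:tilt}
s=e^{-\kappa(\theta\ba)}\in(0,1),\qquad Q(\diff\bz)=s\,e^{-\theta\ba\cdot(\bz-\bmm)}F(\diff\bz).
\end{equation}
Define $K$ by \eqref{eq:walk} with $c=\ba\cdot\bmm$, under both $F$ and $Q$. Then every sampler satisfies
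\[
\Pr_F[N'>L_s]\,\Pr_Q[K=\infty]\ge e^{-\theta c}\,\Pr_F[K>L_s]\,\Pr_Q[N'=\infty].
\]
\end{lemma}

\begin{proof}
Write $L=L_s$ and $\bar D=\max_{1\le n\le L}D_n$, and on $\{L\ge k\}$ put $\Delta_k=\max_{k\le n\le L}(D_n-D_k)$. Given $L\ge k$, the variable $\Delta_k$ is independent of the history up to time $k$ and is distributed as $\Delta_1$. Also $\bar D\ge D_k+\Delta_k$. The likelihood ratio of $Q$ to $F$ for $k$ draws is $s^ke^{-\theta D_k}$. Hence, for any stopping time $\tau\ge1$ and with $C=s^{-1}\E_Fe^{-\theta\Delta_1}$,
\begin{equation}\label{eq:stop}
\E_F[e^{-\theta\bar D};\tau\le L]
\le\sum_{k\ge1}s^{k-1}\E_F[e^{-\theta D_k};\tau=k]\,\E_Fe^{-\theta\Delta_1}
=C\Pr_Q[\tau<\infty].
\end{equation}
There is equality for $\tau=1$, so that $C=\E_Fe^{-\theta\bar D}$. There is also equality for $\tau=K$, because $D_K>T_1-c\ge D_n$ for $1\le n<K$. Finally, $\bar D\ge-c$ always, and $\bar D\le0$ on $\{K>L\}$. Subtracting \eqref{eq:stop} from $C$ now gives
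\begin{align*}
e^{\theta c}\Pr_F[N'>L]&\ge\E_F[e^{-\theta\bar D};N'>L]\ge C\Pr_Q[N'=\infty],\\
\Pr_F[K>L]&\le\E_F[e^{-\theta\bar D};K>L]=C\Pr_Q[K=\infty].
\end{align*}
These two lines prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We start with an upper bound. With $K_i$ and $J$ as in the proof of Theorem~\ref{thm:tail}, we have $1-s^{N^\ba}\le\sum_{i\le J}(1-s^{K_i})$. Wald's identity and \eqref{eq:abel} give
\begin{equation}\label{eq:upper}
\Pr_F[N^\ba>L_s]\le\frac c\ell\{\Pr_F[K>L_s]+1-s\}
=(1+o(1))\,\frac c\ell\,\Pr_F[K>L_s],\qquad s\uparrow1.
\end{equation}
The last step holds because $\Pr_F[K>L_s]\ge(1-s)e_1\sum_ns^{n-1}/n$. In case (ii) it is uniform in $\ba$, since $e_1=\E|\ba\cdot(\bZ-\bmm)|/(2\ba\cdot\bmm)$ is a positive continuous function of $\ba/|\ba|$ on the closed unit simplex.

Next let $s$ and $Q$ be as in \eqref{eq:tilt}, and put $\bh=\bmm-\E_Q\bZ=\nabla\kappa(\theta\ba)$ and $\beta=\ba\cdot\bh$. The tilt strictly lowers the mean of $\ba\cdot\bZ$, so $\beta>0$, and Lemma~\ref{lem:ladder} gives $\Pr_Q[K=\infty]=\beta/c$. For each $s$ close to $1$ we shall choose $\theta$ and $\ba$ so that
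\begin{equation}\label{eq:need}
\Pr_Q[N'=\infty]\ge\frac{\beta}{\ell(Q)+\beta},\qquad\text{and}\qquad
\theta\ba\to\bzero,\quad\beta\to0\quad\text{as }s\uparrow1.
\end{equation}
Then $\theta c\to0$, and $\ell(Q)\to\ell$ by dominated convergence. Lemma~\ref{lem:compare} yields
\[
\Pr_F[N'>L_s]\ge\frac{c\,e^{-\theta c}}{\ell(Q)+\beta}\Pr_F[K>L_s]
=(1+o(1))\,\frac c\ell\,\Pr_F[K>L_s],
\]
which together with \eqref{eq:upper} gives \eqref{eq:opt} and its version in (ii).

(i) Take $\ba=\bone$. The function $\theta\mapsto\kappa(\theta\bone)$ is continuous and strictly increasing from $0$, so $s$ determines $\theta$, and $\theta,\beta\to0$ as $s\uparrow1$. The vector $\bmm'=c\,\E_Q\bZ/(c-\beta)$ satisfies $|\bmm'|=|\bmm|$, $\bmm'\ge\E_Q\bZ$ and $|\bmm'-\E_Q\bZ|=\beta$. Lemma~\ref{lem:hidden} for $\bmm'$ gives \eqref{eq:need}.

The statement on the upper limit follows from \eqref{eq:opt} and \eqref{eq:abel}, because $\E_FN^\bone=\infty$. If $\E_F\sqrt{N'}$ were finite, then $\Pr_F[N'>n]=o(n^{-1/2})$, which by Theorem~\ref{thm:tail} would contradict that statement.

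(ii) Here $\kappa$ is convex and continuous on $[0,\infty)^d$, vanishes at $\bzero$, and is positive elsewhere. For $r>0$, convexity gives
\[
\kappa(\blambda)\ge\frac{|\blambda|}{r}\,\min_{\blambda'\ge\bzero,\,|\blambda'|=r}\kappa(\blambda')>0
\qquad\text{for }|\blambda|\ge r.
\]
So $\kappa$ attains its minimum $\kappa_*(\theta)$ over $\{\blambda\ge\theta\bone\}$ at some point $\theta\ba$ with $\ba\ge\bone$. Since $\kappa_*(\theta)\le\kappa(\theta\bone)\to0$, the same bound shows that $\theta\ba\to\bzero$ as $\theta\to0$. The function $\kappa_*$ is positive, nondecreasing and convex on $(0,\infty)$, hence continuous. Thus every $s$ close to $1$ equals $e^{-\kappa_*(\theta)}$ for some $\theta$, and $\theta\to0$ as $s\uparrow1$.

At the minimum, $\bh=\nabla\kappa(\theta\ba)\ge\bzero$, and $h_j=0$ whenever $a_j>1$. Therefore $\beta=|\bh|$, which tends to $0$, and Lemma~\ref{lem:hidden} for $\bmm$ gives \eqref{eq:need}.

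(iii) Take any generator $Q$ and apply Lemma~\ref{lem:hidden} with mean vector $2\E_Q\bZ$. A sampler which is exact for all generators would have $\Pr_Q[N'=\infty]>0$, a contradiction.

(iv) See the Appendix.
\end{proof}

Suppose that the components of $\bZ$ are exchangeable or associated; the latter includes independence. Then $\bh\ge\bzero$ for $\ba=\bone$, and the proof of (i) can use $\bmm$ in place of $\bmm'$. So for these models $\ba=\bone$ remains optimal against samplers which know all marginal means.

\begin{example}
Let $Z_1$ and $Z_2$ be independent standard exponential variables. Then $c=2$, $\ell=3/2$ and $\Pr[N^\bone>n]\sim2/(3\sqrt{\pi n})$. Every sampler which is exact for all generators with mean vector $(1,1)$ has $\limsup_n\sqrt n\Pr[N'>n]\ge2/(3\sqrt\pi)$ at this generator.
\end{example}

\section{Simulation}
\label{sec:sim}

\subsection{Generators with known means}

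Theorem~\ref{thm:main} gives two exact methods. Both use only draws of the generator and the number $c=|\bmm|$.

\medskip\noindent
\emph{Method 1: GP vectors.} Run \eqref{eq:rec} with $\ba=\bone$ and return the first $\bX_n$ which has a positive component.

\medskip
For GEV vectors we may assume $\bsigma>\bzero$, after a change of location.

\medskip\noindent
\emph{Method 2: GEV vectors.} Let $\bZ^{(i)}$ be the value of $\bz(\bR_n)$ at the end of round $i$, and put $\bm\Theta_i=c\bZ^{(i)}/|\bZ^{(i)}|$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent unit rate Poisson process. Compute $\bY=\max_{i\le k}\bm\Theta_i/\Gamma_i$ for $k=1,2,\ldots$, until $c/\Gamma_{k+1}<\min_jY_j$. Return $\bsigma(\bY^\bgamma-1)/\bgamma$.

\medskip
By \eqref{eq:round}, $\E\max(\bx\bm\Theta_1)=\E\max(\bx\bZ)$ for $\bx\ge\bzero$. So $\bm\Theta_1$ generates the same GEV distribution as $\bZ$, and it is bounded by $c$. The stopping rule, which is that of Schlather (2002) and Dombry et al.\ (2016), therefore ends a.s., and later terms cannot change $\bY$. What is new is that the $\bm\Theta_i$ are obtained without sampling from a tilted law.

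\subsection{General families of generators}

By Theorem~\ref{thm:opt}(iii), something has to be known about $F$, but it need not be a mean. Let $\cF$ be any family of generators. A function $\varphi:\cF\to[0,\infty)$ is \emph{estimable} if one sampler a.s.\ stops and returns a number $B\ge0$ with $\E_FB=\varphi(F)$, for all $F\in\cF$. Products of estimable functions are estimable. A \emph{polynomial} is a map $\pi(F)=\int f\,\diff F^{\otimes n}$ with $f$ bounded, nonnegative and Borel.

\begin{condition}\label{cond:C}
There are polynomials $\pi_1,\pi_2,\ldots$ such that, for $F,F_1,F_2,\ldots\in\cF$,
\begin{enumerate}[(a)]
\item if $\pi_k(F_i)\to\pi_k(F)$ for every $k$, then $\varphi(F_i)\to\varphi(F)$; and
\item if $\varphi(F)>0$, then $\pi_k(F)>0$ for some $k$ such that $\pi_k\le\varphi$ on $\cF$.
\end{enumerate}
\end{condition}

Part (b) is no restriction if $\inf\varphi>0$. The next lemma is proved in the Appendix.

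\begin{lemma}\label{lem:est}
A function which satisfies Condition~\ref{cond:C} is estimable.
\end{lemma}

\begin{theorem}\label{thm:families}
For any family $\cF$ of generators the following are equivalent.
\begin{enumerate}[(i)]
\item One sampler a.s.\ stops and returns a pair with the law \eqref{eq:formal}, for every $F\in\cF$.
\item The function $1/\ell$ is estimable on $\cF$.
\item The function $1/\ell$ satisfies Condition~\ref{cond:C}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\bR^*\sim F^*$ be the first part of the output. Then $1/M(\bR^*)$ has mean $F\{M>0\}/\ell$. Multiplying it by the number of further draws needed to see one with $M>0$ gives (ii).

Assume (ii), with estimator $B$ and stopping time $N'$. Let $\bR$ be a further draw, and apply Lemma~\ref{lem:ladder} with $c=1$ to copies of $(Y,W)=(\bR,B\,M(\bR))$. This gives $Y_K\sim F^*$, and adjoining a uniform point of $(0,M(Y_K))$ proves (i).

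Still assuming (ii), the polynomials $\E_F[\min(B,n);N'\le n]$ increase to $1/\ell(F)$, which gives Condition~\ref{cond:C}(b). The polynomials $\E_F\min(M(\bR),n)$ increase to $\ell(F)$. Hence both $1/\ell$ and $\ell$ are lower semicontinuous under convergence of all these polynomials. This gives Condition~\ref{cond:C}(a) and proves (iii). Finally, (iii) implies (ii) by Lemma~\ref{lem:est}.
\end{proof}

\begin{example}
Suppose that $M(\bR)$ is uniformly integrable over $\cF$, for instance because a bound on $\E|\bZ|^{1+\eps}$ is known. Then $\ell$ is bounded and is the uniform limit of $\E_F\min(M(\bR),n)$, so (iii) holds. Thus one sampler is exact for all of $\cF$, although no mean is known.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

Every multivariate GP distribution is the law of the first exceedance in an explicit sequence built from any one of its generators. This gives the formal conditioning behind the $(R)$ and $(U)$ representations a pathwise meaning. One known mean suffices, some information is necessary, and Theorem~\ref{thm:families} says exactly which information allows the conditioning to be realized. The heavy tail of the waiting time belongs to the problem, and Theorem~\ref{thm:opt} identifies it with its constant.

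When the tilted laws can be simulated directly, the existing methods have finite mean cost and are preferable in practice. The lower bounds concern samplers which only see draws of the generator and know its means. One point is left open. If all marginal means are known, the best weights in Theorem~\ref{thm:opt}(ii) may depend on $F$, and we have not shown that a single sampler attains that bound at all $F$ at once.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Multiplying each $\pi_k$ by a constant in $(0,1]$, we may assume that its integrand is at most $1$. Let $\Pi(F)=(\pi_k(F))_k$, a point of the compact cube $[0,1]^{\mathbb N}$, and let $\rho$ be a metric for the product topology. Put $h=\sum2^{-k}\pi_k$, summed over those $k$ with $\pi_k\le\varphi$ on $\cF$. Then $h$ is estimable, $h\le\varphi$, and $h>0$ wherever $\varphi>0$. By Condition~\ref{cond:C}(a), on $\{h>0\}$ we can write $\varphi/h=\psi\circ\Pi$, where $\psi\ge1$ is continuous on $A=\Pi(\{h>0\})$. We may assume that $A$ is not empty.

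The functions $\psi_n(x)=\inf_{y\in A}\{\psi(y)+n\rho(x,y)\}$ are continuous and at least $1$ on the cube, increase with $n$, and converge to $\psi$ on $A$. By the Stone--Weierstrass theorem there is an ordinary polynomial $q_n$, in finitely many coordinates, within $2^{-n-2}$ of $\psi_n-2^{-n}$. With $q_0=0$, each difference $q_n-q_{n-1}$ is strictly positive on the cube, and the differences sum to $\psi$ on $A$.

A polynomial which is strictly positive on a finite-dimensional unit cube is a nonnegative combination of products of the $x_k$ and the $1-x_k$ (Handelman, 1988). Using separate draws for the factors, we find that $(q_n-q_{n-1})(\Pi(F))$ is the mean of a bounded function $g_n\ge0$ of a fixed number of draws. Choose $n$ with probability $2^{-n}$, and return $2^ng_n$ times an independent estimator of $h$. The mean is $\varphi(F)$ if $h(F)>0$. Otherwise the output is a.s.\ zero, and $\varphi(F)=0$.
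\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(iv)]
Let $d=2$ and $F_0=(\delta_\bzero+\delta_\bone)/2$, so that $\E|\bZ|=1$. By Theorem~\ref{thm:tail}, it suffices to find a sampler which is exact for all generators with $\E|\bZ|=1$ and has $\liminf\sqrt n\Pr_{F_0}[N'>n]=0$.

\smallskip
\emph{Step 1.} Put $f(p)=p/(1-p)$. We construct a stopping time $\tau$ for Bernoulli$(p)$ trials such that
\[
\Pr_p[\tau<\infty]\le f(p)\quad\text{for }0\le p\le\tfrac12,
\qquad\liminf_n\sqrt n\Pr_{1/2}[\tau>n]=0 .
\]
Suppose that $\tau$ is defined up to time $n_k$, and that $u(p)=\Pr_p[\tau>n_k]$ satisfies $u\ge1-(1-\eps)f$ on $[0,1/2]$ for some $\eps\in(0,1]$. This holds for $n_0=0$. Observe $L$ more trials, and stop at $n_{k+1}=n_k+L$ unless they contain fewer than $L/2-x\sqrt L$ successes. Here $L$ is large, and $x>0$ is given by $e^{-2x^2}\sqrt L=(\log L)^{1/4}$. Let $v(p)$ be the probability of fewer than $L/2-x\sqrt L$ successes, a decreasing function of $p$.

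Since $x\sim\frac12\sqrt{\log L}=o(L^{1/6})$, the normal approximation to the binomial tail has relative error tending to zero (Feller, 1968, Section~VII.6). Thus $v(1/2)\sim e^{-2x^2}/(2x\sqrt{2\pi})$, and
\[
\sqrt L\,v(1/2)\to0,\qquad A_L:=x\sqrt L\,v(1/2)\to\infty .
\]
Write $\beta=1-2p$ and $y=\beta\sqrt L$. If $y\le x$, then on the event which defines $v$ the likelihood ratio of $p$ to $1/2$ is at least
\[
(1-\beta^2)^{L/2}\Bigl(\frac{1+\beta}{1-\beta}\Bigr)^{x\sqrt L}\ge e^{-y^2+2xy}\ge xy,
\]
so that $v(p)\ge A_L\beta$. If $x\le y\le4x$, monotonicity gives $v(p)\ge A_L\beta/4$. If $y\ge4x$, Chebyshev's inequality gives $v(p)\ge1/2$. In all cases $v(p)\ge\min(A_L\beta/4,1/2)$.

Put $\eps'=\eps v(1/2)/2$ and take $L$ large. If $\beta\le\eps/8$, then $\eps v(p)/2\ge2\beta\ge1-f(p)$. Since $u\ge\eps$, it follows that $u(p)v(p)\ge1-f(p)+\eps'$. If $\beta>\eps/8$, Chebyshev's inequality gives
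\[
1-v(p)\le\frac{Lp}{(\eps L/32)^2}\le\frac{\eps f(p)}2,
\]
so that $u(p)v(p)\ge1-(1-\eps/2)f(p)$. Hence $uv\ge1-(1-\eps')f$ on $[0,1/2]$, and the induction continues. We may also take $L$ so large that $\sqrt{n_{k+1}}\,v(1/2)\le1/(k+1)$. This gives both properties of $\tau$.

\smallskip
\emph{Step 2.} Let $F$ be a generator with $\E|\bZ|=1$, and put $p=F\{\bone\}\le1/2$ and $q=1-F\{\bzero,\bone\}$. Then $\ell\le p+(1-2p)$, so $F^*\{\bone\}=p/\ell\ge f(p)$. As in Theorem~\ref{thm:families}, it suffices to produce a vector with law $F^*$.

Make one preliminary draw, and run $\tau$ on the following draws, counting the value $\bone$ as a success. Abandon this stage as soon as a draw, the preliminary one included, lies outside $\{\bzero,\bone\}$. If $\tau$ is reached without this happening, select $\bone$. If $q=0$, then $F=F_0$ and $F^*=\delta_\bone$. In this case the selection is correct and $N'=\tau+1$ is a.s.\ finite, with the required lower limit.

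Now consider the family of those $F$ with $q>0$. The first stage ends a.s., and it selects $\bone$ with a probability $g\le(1-q)p/\ell$. It lasts more than $n$ draws with probability at most $(1-q)^n$, so $g$ is a continuous function of $(p,q)$. After an abandonment we need a vector with law
\[
\frac{F^*-g\delta_\bone}{1-g}
=\frac{\ell^{-1}(\max\bz)\,\ind\{\bz\ne\bone\}F(\diff\bz)+(p/\ell-g)\,\delta_\bone}{1-g}.
\]
By Theorems~\ref{thm:main} and~\ref{thm:families}, $1/\ell$ satisfies Condition~\ref{cond:C}. So do $p/\ell-g$, which is at least the polynomial $pq$ and vanishes when $p=0$, and $1/(1-g)$, which is at least $1$. Let $B_1,B_2,B_3$ be independent estimators of these three functions, as given by Lemma~\ref{lem:est}.

Toss a fair coin. On heads let $\bY$ be a new draw and $W=2B_1B_3(\max\bY)\ind\{\bY\ne\bone\}$. On tails let $\bY=\bone$ and $W=2B_2B_3$. Then $\E[W;\bY\in\cdot\,]$ is the displayed probability law. Lemma~\ref{lem:ladder} with $c=1$ turns independent copies of $(\bY,W)$ into a vector with that law, using a.s.\ finitely many draws. The two stages together select a vector with law $F^*$.
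\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Asmussen, S., P.~W. Glynn, and H.~Thorisson (1992). Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} 2, 130--157.
\item Asmussen, S. and V.~Schmidt (1995). Ladder height distributions with marks. \emph{Stochastic Process. Appl.} 58, 105--119.
\item Darling, D.~A., T.~Liggett, and H.~M. Taylor (1972). Optimal stopping for partial sums. \emph{Ann. Math. Statist.} 43, 1363--1368.
\item de Fondeville, R. and A.~C. Davison (2018). High-dimensional peaks-over-threshold inference. \emph{Biometrika} 105, 575--592.
\item de Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab.} 12, 1194--1204.
\item Dieker, A.~B. and T.~Mikosch (2015). Exact simulation of Brown--Resnick random fields at a finite number of locations. \emph{Extremes} 18, 301--314.
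\item Dombry, C., S.~Engelke, and M.~Oesting (2016). Exact simulation of max-stable processes. \emph{Biometrika} 103, 303--317.
\item Dufresne, F. and H.~U. Gerber (1988). The surpluses immediately before and at ruin, and the amount of the claim causing ruin. \emph{Insurance Math. Econom.} 7, 193--199.
\item Engelke, S. and A.~S. Hitz (2020). Graphical models for extremes. \emph{J. R. Stat. Soc. B} 82, 871--932.
\item Feller, W. (1968, 1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., and Vol.~II, 2nd ed. Wiley.
\item Ferreira, A. and L.~de Haan (2014). The generalized Pareto process; with a view towards application and simulation. \emph{Bernoulli} 20, 1717--1737.
\item Handelman, D. (1988). Representing polynomials by positive linear functions on compact convex polyhedra. \emph{Pacific J. Math.} 132, 35--62.
\item Holroyd, A.~E. and Y.~Peres (2005). Extra heads and invariant allocations. \emph{Ann. Probab.} 33, 31--52.
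\item Jacob, P.~E. and A.~H. Thiery (2015). On nonnegative unbiased estimators. \emph{Ann. Statist.} 43, 769--784.
\item Kac, M. (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.} 21, 501--509.
\item Keane, M.~S. and G.~L. O'Brien (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4, 213--219.
\item Liu, Z., J.~H. Blanchet, A.~B. Dieker, and T.~Mikosch (2019). On logarithmically optimal exact simulation of max-stable and related random fields on a compact set. \emph{Bernoulli} 25, 2949--2981.
\item Miyazawa, M. and V.~Schmidt (1993). On ladder height distributions of general risk processes. \emph{Ann. Appl. Probab.} 3, 763--776.
\item Mourahib, A., A.~Kiriliouk, and J.~Segers (2023). Multivariate generalized Pareto distributions along extreme directions. arXiv:2311.04618.
\item Oesting, M. and K.~Strokorb (2022). A comparative tour through the simulation algorithms for max-stable processes. \emph{Statist. Sci.} 37, 42--63.
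\item Rootz\'en, H., J.~Segers, and J.~L. Wadsworth (2018a). Multivariate peaks over thresholds models. \emph{Extremes} 21, 115--145. arXiv:1603.06619.
\item Rootz\'en, H., J.~Segers, and J.~L. Wadsworth (2018b). Multivariate generalized Pareto distributions: parametrizations, representations, and properties. \emph{J. Multivariate Anal.} 165, 117--131.
\item Rootz\'en, H. and N.~Tajvidi (2006). Multivariate generalized Pareto distributions. \emph{Bernoulli} 12, 917--930.
\item Schlather, M. (2002). Models for stationary max-stable random fields. \emph{Extremes} 5, 33--44.
\item Shin, S., J.~Pang, and K.-S. Jun (2026). Uniform race: parameter-free approximate rejection sampling. arXiv:2609.34639.
\end{list}}

\end{document}
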